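\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\be}{\beta^{\mathrm e}}
\newcommand{\bo}{\beta^{\mathrm o}}

\title[Nahm sums and indefinite theta vectors by partial summation]
{Generalized Nahm sums and indefinite theta vectors by partial summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11P84, 11F27, 33D15}
\keywords{Generalized Nahm sums, Bailey chain, indefinite theta functions,
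Gaussian polynomials}

\begin{document}
\begin{abstract}
Chen and Yin expressed the components of an indefinite theta vector
through signed generalized Nahm sums and Euler-type sums, found the
modular transformations of its completion, and represented four product
vectors by Nahm sums with prescribed matrices. We give short proofs of
their four main theorems. The even components, the odd components and the
accompanying product identity are three cases of one summation by parts.
The Euler-type formula turns out to hold for every component. The
representations of the product vectors follow from Pascal's rule for
Gaussian polynomials and a coprimality argument, without any earlier
evaluation of a Nahm sum.
\end{abstract}
\maketitle

\section{Introduction and main results}

The sum sides of the Rogers--Ramanujan identities are the basic examples
of modular Nahm sums, and together they form a vector that is closed under
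modular transformations \cite{Zagier}. For other such vectors one would
like to have a multiple sum for each component. This paper gives an
economical way to obtain these sums for the vectors studied by Du, Ji,
Shen, and Xu \cite{DJSX} and by Chen and Yin \cite{CY}.

Let $\N:=\{0,1,2,\ldots\}$, let $\tau$ lie in the upper half-plane $\Hh$,
and put $q^\alpha:=e^{2\pi i\alpha\tau}$ and $\zeta_{12}:=e^{\pi i/6}$.
We write
\[
 (z;q)_n:=\prod_{k=0}^{n-1}(1-zq^k),\qquad
 J_{a,m}:=(q^a;q^m)_\infty(q^{m-a};q^m)_\infty(q^m;q^m)_\infty,
\]
and $\widetilde J_{a,m}$ denotes $J_{a,m}$ with $q$ replaced by $-q$. We
take $\sgn(0)=0$. An integer $r\geq2$ is fixed throughout. Mizuno's
generalized Nahm sum \cite{Mizuno} with matrix $\mathsf A$, index vector
$(d_1,\ldots,d_r)$ and nome $q$ is
\[
 \sum_{\mathbf n\in\N^r}
 \frac{q^{\frac12\mathbf n^T\mathsf{AD}\mathbf n+\mathbf n^T\mathbf b+c}}
      {\prod_{a=1}^r(q^{d_a};q^{d_a})_{n_a}},
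 \qquad \mathbf b\in\Q^r,\quad c\in\Q,
\]
where $\mathsf D=\operatorname{diag}(d_1,\ldots,d_r)$ and $\mathsf{AD}$
is rational, symmetric and positive definite. In a \emph{signed} sum, a
factor $\prod_a(\pm1)^{n_a}$ is inserted.

Families of modular sums of this kind in every rank were found in
\cite{DJSX}. Problem~1.13 of that paper asks whether the remaining
components of four associated product vectors are combinations of such
sums. Chen and Yin answered this question, allowing signs in two of the
families. Their solution involves the indefinite theta series
\begin{equation}\label{eq:f}
 \widehat f_\ell(\tau):=
 \sum_{\substack{u\in\Z+(-1)^{\ell+1}\ell/(4r)\\ v\in\Z-1/6}}
 \bigl(\sgn(u-v)+\sgn(u+v)\bigr)q^{2ru^2-3v^2/2}e^{-\pi iv},
 \qquad 1\leq\ell\leq2r-1.
\end{equation}
The four theorems below are Theorems~1.1--1.4 of \cite{CY}, the second in
an extended form. To treat both parities of $\ell$ together, set
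\begin{align*}
 C_\ell&:=2(-1)^\ell\zeta_{12}^{-5}
   q^{\frac{(4r-\ell)^2}{8r}-\frac{25}{24}},\\
 \Theta_\ell&:=(-1)^\ell\zeta_{12}^{-5}\bigl(1+\sgn(3\ell-2r)\bigr)
   q^{\frac{\ell^2}{8r}-\frac1{24}}J_{2r-1-\ell,\,4r-3}.
\end{align*}

\begin{theorem}\label{thm:even}
The series \eqref{eq:f} converge absolutely and locally uniformly to
holomorphic functions on $\Hh$. Let $1\leq j\leq r-1$. For
$\mathbf n\in\N^r$, put $N_a:=n_{a+1}+\cdots+n_r$ and
\[
 W_j(\mathbf n):=
 \frac{(-1)^{n_r}q^{(n_1+n_r)^2+2\sum_{a=1}^{r-1}N_a^2
        +2\sum_{a=1}^{j-1}N_a+4\sum_{a=j}^{r-1}N_a}}
      {(q^2;q^2)_{n_1}\cdots(q^2;q^2)_{n_{r-1}}(q^4;q^4)_{n_r}}.
\]
Then
\begin{gather}
 \widehat f_{2j}=C_{2j}J_{1,4}\sum_{\mathbf n\in\N^r}q^{2n_1}W_j(\mathbf n)
   +\Theta_{2j},\label{eq:even}\\
 \sum_{\mathbf n\in\N^r}(1-q^{2n_1+2n_r+1})q^{-2n_r}W_j(\mathbf n)
 =\frac{q^{2j-2r+2}}{J_{1,4}}
  \bigl(J_{2r-2j-1,\,4r-3}-J_{2r-2j-2,\,4r-3}\bigr).\label{eq:product}
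\end{gather}
\end{theorem}

The factor $1+\sgn(3j-r)$ in $\Theta_{2j}$ encodes the three boundary
cases of \cite{CY}. The next formula is proved there for odd $\ell$.

\begin{theorem}\label{thm:euler}
For every $1\leq\ell\leq2r-1$,
\[
 \widehat f_\ell=C_\ell\,(q;q)_\infty
 \sum_{N_1\geq\cdots\geq N_{2r-2}\geq0}
 \frac{q^{\sum_{a=1}^{2r-2}N_a^2+\sum_{a=1}^{\ell-1}N_a
          +2\sum_{a=\ell}^{2r-2}N_a}}
      {\prod_{a=1}^{2r-3}(q;q)_{N_a-N_{a+1}}}+\Theta_\ell.
\]
\end{theorem}

The vector $(\widehat f_\ell)$ becomes modular once its sign functions are
smoothed as in Zwegers' thesis \cite{Zwegers}.

\begin{theorem}\label{thm:modular}
Let $y:=\operatorname{Im}\tau$ and $E(t):=2\int_0^te^{-\pi x^2}dx$. Define
$H_\ell$ by replacing $\sgn(u\pm v)$ in \eqref{eq:f} with
$E\bigl(\sqrt{24ry/(4r-3)}\,(u\pm v)\bigr)$. Then $H_\ell$ is real
analytic, and
\begin{align*}
 H_\ell(\tau+1)&=e^{2\pi i(\ell^2/(8r)-1/24)}H_\ell(\tau),\\
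 H_\ell(-1/\tau)&=-\frac{i\tau}{\sqrt r}\sum_{k=1}^{2r-1}(-1)^{\ell+k}
   \sin\Bigl(\frac{\pi\ell k}{2r}\Bigr)H_k(\tau).
\end{align*}
\end{theorem}

We turn to the product vectors. Let $\mathbf d:=(2,\ldots,2,1)$ and
$\mathbf d^\vee:=(1,\ldots,1,2)$, with diagonal matrices $D$ and $D^\vee$.
The matrices $A$ and $B$ are determined by the symmetry of $AD$ and $BD$
and by the positive definite forms
\begin{equation}\label{eq:forms}
\begin{aligned}
 \tfrac12\mathbf x^TAD\mathbf x&=x_1^2+x_1x_r
   +2\sum_{a=1}^{r-1}\bigl(x_{a+1}+\cdots+x_{r-1}+\tfrac12x_r\bigr)^2,\\
 \tfrac12\mathbf x^TBD\mathbf x&=\tfrac12\mathbf x^TAD\mathbf x+\tfrac14x_r^2.
\end{aligned}
\end{equation}
Put $A^\vee:=A^T$ and $B^\vee:=B^T$. The components introduced in
\cite{DJSX} are
\begin{align*}
 g_j(\tau)&:=q^{\frac{(4r-4j+1)^2}{32r-8}}
  \biggl(q^{\frac{2j-r-1}2}\frac{J_{8r-4j,\,16r-4}}{J_{1,4}}
   +\frac{\widetilde J_{2j-1,\,4r-1}}{J_{2,4}}\biggr),\\
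 g_j^\vee(2\tau)&:=\frac12q^{\frac{2j^2-2j-2r+1}{16r-4}}
  \biggl(\frac{J_{2r-j,\,4r-1}}{J_{1,4}}
   +(-1)^{\binom j2}\frac{\widetilde J_{2r-j,\,4r-1}}{\widetilde J_{1,4}}\biggr),\\
 h_j(\tau)&:=q^{\frac{(4j-4r+1)^2}{32r-24}}
  \biggl(q^{\frac{4j-2r-1}4}\frac{J_{4(2r-j-1),\,4(4r-3)}}{J_{1,4}}
   +\frac{\widetilde J_{2(2r-j-1),\,4r-3}}{J_{2,4}}\biggr),\\
 h_j^\vee(2\tau)&:=\frac12q^{\frac{j^2-j-r+1}{8r-6}}
  \biggl(\frac{J_{2r+j-2,\,4r-3}}{J_{1,4}}
   +\frac{\widetilde J_{2r+j-2,\,4r-3}}{\widetilde J_{1,4}}\biggr),
\end{align*}
with $1\leq j\leq2r-1$ in the first two lines and $1\leq j\leq2r-2$ in the
last two.

\begin{theorem}\label{thm:four}
Each of $g_j(\tau)$, $g_j^\vee(2\tau)$, $h_j(\tau)$, $h_j^\vee(2\tau)$ is a
finite $\C$-linear combination of generalized Nahm sums of rank $r$ whose
matrix, index vector and nome are, respectively,
\[
 (A,\mathbf d,q),\qquad(A^\vee,\mathbf d^\vee,q^2),\qquad
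 (B,\mathbf d,q),\qquad(B^\vee,\mathbf d^\vee,q^2).
\]
Signed sums are used only for $A^\vee$ and $B^\vee$.
\end{theorem}

In \cite{CY}, Theorem~\ref{thm:even} is obtained by sending each of two
known Bailey pairs through four stages of transformations. The odd
components require a third pair, verified by inversion and a telescoping
certificate, and a further Bailey transformation together with a formula
for its iterates. Theorem~\ref{thm:four} is assembled from separate
evaluations for each matrix and from the identities of \cite{DJSX}.

Two short lemmas replace these steps. Lemma~\ref{lem:abel} is a summation
by parts. Applied to the weights $w_m=(-1)^mq^{-(3m^2+5m)/2}$, it gives
\eqref{eq:even} in base $q^2$ and Theorem~\ref{thm:euler} in base $q$.
Applied to $w_{m-1}-w_m$, it gives \eqref{eq:product}.
Lemma~\ref{lem:pascal} is Pascal's rule for one family of finite sums.
Besides providing the input in base $q^2$, it shows that every theta
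function needed in Theorem~\ref{thm:four} is reached by varying a single
linear coefficient of the Nahm sum. The individual evaluations of
\cite[Section~4]{CY} are therefore not needed and are not reproved; our
combinations may have more terms than the ones found there.

The tools have well-known antecedents. The Bailey chain is due to Andrews
\cite{Andrews} and Paule \cite{Paule}, and its description by eigenvectors
to Fulman \cite{Fulman}. The partial fraction identity behind
Lemma~\ref{lem:abel} also underlies the parameter changes in
\cite{DJK,Lovejoy04,McL}, and the lemma can alternatively be deduced from
\cite{Lovejoy04} and the Bailey lattice \cite{AAB}. The closed forms coming
from Lemma~\ref{lem:pascal} belong to Groups C and G of Rogers and Slater
\cite{Rogers,Slater}, and a Bailey pair with constant $\beta$ appears in
\cite{Lovejoy02}. Shifting a linear term at the cost of polynomial
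coefficients is in the spirit of Garrett, Ismail, and Stanton \cite{GIS}.
From \cite{CY,DJSX} we keep the summation over $n_1$ by Euler's identity,
and from \cite{CY} the comparison of cones and the half-period
translation. Our proof of Theorem~\ref{thm:modular} is a condensed form of
theirs.

Section~\ref{sec:bailey} contains the two lemmas. Theorems
\ref{thm:even}--\ref{thm:modular} are proved in Section~\ref{sec:theta},
and Theorem~\ref{thm:four} in Section~\ref{sec:products}.

\section{Bailey operators and finite sums}\label{sec:bailey}

Let $0<|p|<1$ and $(p)_n:=(p;p)_n$, with $1/(p)_n:=0$ for $n<0$. The
numbers $1/(p)_n$ are bounded. The only $q$-series identities we assume
are Euler's identity, the $q$-binomial theorem, a limit of the
$q$-Chu--Vandermonde sum, and Jacobi's triple product
\cite[Appendix~II]{GR}:
\begin{gather}
 \sum_{k\geq0}\frac{z^kp^{\binom k2}}{(p)_k}=(-z;p)_\infty,\qquad
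 \sum_{k=0}^n\frac{(-z)^kp^{\binom k2}}{(p)_k(p)_{n-k}}
   =\frac{(z;p)_n}{(p)_n},\label{eq:binomial}\\
 \sum_{k=0}^n\frac{z^kp^{k^2}}{(p)_k(p)_{n-k}(zp;p)_k}
   =\frac1{(p)_n(zp;p)_n},\label{eq:chu}\\
 J_{a,m}=\sum_{n\in\Z}(-1)^nq^{m\binom n2+an}.\label{eq:jtp}
\end{gather}

\subsection{Summation by parts}

For $c\in\{0,1,2\}$ and a sequence $\beta$ on $\N$, define
\[
 (L_c\beta)(N):=\sum_{n=0}^N\frac{p^{n^2+cn}}{(p)_{N-n}}\beta(n),\qquad
 e_{c,m}(N):=\frac{p^{m(m+c)}}{(p)_{N-m}(p)_{N+m+c}}.
\]
For $m\geq0$, we have
\begin{equation}\label{eq:eigen}
 L_ce_{c,m}=p^{m(m+c)}e_{c,m},\qquad
 (p)_\infty^2\lim_{N\to\infty}e_{c,m}(N)=p^{m(m+c)}.
\end{equation}
The first relation is \eqref{eq:chu} with $z=p^{2m+c}$. Since
$e_{c,m}=e_{c,-m-c}$, both hold for all $m\in\Z$ when $c\in\{0,1\}$.

If $\beta(N)=O(|p|^{-\rho'N^2})$ with $\rho'<1$, dominated convergence
gives
\begin{equation}\label{eq:nested}
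 (p)_\infty\sum_{N_1\geq\cdots\geq N_k\geq0}
 \frac{p^{\sum_{a=1}^k(N_a^2+c_aN_a)}\beta(N_k)}
      {\prod_{a=1}^{k-1}(p)_{N_a-N_{a+1}}}
 =(p)_\infty^2\lim_{N\to\infty}(L_{c_1}\cdots L_{c_k}\beta)(N).
\end{equation}
For $k\geq1$ and $1\leq h\leq k+1$, let $\Lambda_{k,h}(\beta)$ be this
quantity with $c_a=1$ for $a<h$ and $c_a=2$ for $a\geq h$.

\begin{lemma}\label{lem:abel}
Let $\beta=\sum_{m\in\Z}\alpha_me_{1,m}$, where
$\alpha_m=O(|p|^{-\rho m^2})$ for some $\rho<2$. Then
\[
 \Lambda_{k,h}(\beta)=p^{h-k-1}\sum_{n\geq1}
 p^{(k+1)n^2}(p^{-hn}-p^{hn})\sum_{m=-n}^{n-1}\alpha_m.
\]
\end{lemma}

\begin{proof}
For $n\geq1$, put $\Delta_n:=e_{1,n-1}-e_{1,n}$. Over a common denominator,
\[
 \Delta_n(N)=\frac{p^{n^2-n}(1-p^{N+n+1})-p^{n^2+n}(1-p^{N-n+1})}
                  {(p)_{N-n+1}(p)_{N+n+1}}
 =\frac{p^{n^2-n}-p^{n^2+n}}{(p)_{N-n+1}(p)_{N+n+1}}.
\]
Thus $\Delta_n$ is a multiple of $e_{2,n-1}$, and \eqref{eq:eigen} gives
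\[
 L_1^{h-1}L_2^{k+1-h}\Delta_n=p^{(k+1-h)(n^2-1)}
 \bigl(p^{(h-1)n(n-1)}e_{1,n-1}-p^{(h-1)n(n+1)}e_{1,n}\bigr).
\]
Hence $\Lambda_{k,h}(\Delta_n)=p^{h-k-1}p^{(k+1)n^2}(p^{-hn}-p^{hn})$.
For $m\geq0$ we have $e_{1,m}=e_{1,-1-m}=\sum_{n>m}\Delta_n$, so
\[
 \beta=\sum_{n\geq1}\Bigl(\sum_{m=-n}^{n-1}\alpha_m\Bigr)\Delta_n,
\]
a finite sum at each $N$. The bound on $\alpha_m$ implies the growth
condition for \eqref{eq:nested}. After the operators are applied, the
$n$th term is $O(|p|^{(k+1-\rho)n^2-O(n)})$ uniformly in $N$. The limit
may therefore be taken termwise.
\end{proof}

\subsection{Pascal's rule}

Let $\qb Mk$ denote the Gaussian polynomial in base $q^2$. Let $\ve=\pm1$,
and let $\chi\colon\Z\to\C$ be an odd function with
$\chi(t+4)=\ve\chi(t)$. For $M\in\N$ and $s\in\Z$, define
\[
 \psi(t):=\chi(t)q^{t^2/8},\qquad
 X_M(s):=\sum_{k=0}^M\qb Mk\psi(2k-M+s).
\]

\begin{lemma}\label{lem:pascal}
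The function $X_M$ is odd, $X_0(2)=\psi(2)$, $X_1(2)=(1-\ve q)\psi(1)$, and
\begin{gather}
 X_{M+2}(2)=-\ve q^M(1-\ve q^{M+2})X_M(2),\label{eq:twostep}\\
 X_M(s-1)+\ve q^{M+s-1}X_M(s-3)=X_M(s+1)+\ve q^{M-s-1}X_M(s+3).
 \label{eq:shift}
\end{gather}
\end{lemma}

\begin{proof}
Oddness follows from $k\mapsto M-k$. Pascal's rule
$\qb{M+1}k=\qb Mk+q^{2(M+1-k)}\qb M{k-1}$ and the relation
$\psi(t+4)=\ve q^{t+2}\psi(t)$ give
\[
 X_{M+1}(s)=X_M(s-1)+\ve q^{M+s-1}X_M(s-3).
\]
Comparing this formula at $s$ and $-s$ yields \eqref{eq:shift}. At $s=1$
and $s=2$ it reads $X_{M+1}(1)=-\ve q^MX_M(2)$ and
$X_{M+1}(2)=(1-\ve q^{M+1})X_M(1)$. Since $X_0=\psi$, the other assertions
follow.
\end{proof}

\subsection{The initial sequences}

Put
\[
 w_m:=(-1)^mq^{-(3m^2+5m)/2},\qquad
 \be(N):=\frac{(-1)^Nq^{N^2}}{(-q;q^2)_{N+1}(q^4;q^4)_N}.
\]

\begin{lemma}\label{lem:seeds}
\textup{(a)} If $p=q^2$, then
\[
 \be(N)=\sum_{m\in\Z}w_me_{1,m}(N),\qquad
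 q^{-2N}\be(N)=q\sum_{m\in\Z}(w_{m-1}-w_m)e_{1,m}(N).
\]
\textup{(b)} If $p=q$ and $\bo:=\sum_{m\in\Z}w_me_{1,m}$, then $L_2\bo$ is
the constant sequence $1$.
\end{lemma}

\begin{proof}
(a) Take $\ve=1$ and $\chi(t)=q^{-1/8}\sin(\pi t/2)$, so that
$\psi(2m+1)=(-1)^mq^{\binom{m+1}2}$. Let $M=2N+1$. By \eqref{eq:twostep},
\begin{equation}\label{eq:closed}
 X_M(2)=(-1)^Nq^{N^2}(q;q^2)_{N+1}=(p)_M\,\be(N).
\end{equation}
Now put $k=N+m+1$ in the definition of $X_M$. Since
$\psi(2m-1)=-p^{m(m+1)}w_m$ and $\psi(2m+5)=-q^2p^{m(m+1)}w_{m-1}$, we get
\[
 X_M(2)=-X_M(-2)=(p)_M\sum_mw_me_{1,m}(N),\qquad
 X_M(4)=-q^2(p)_M\sum_mw_{m-1}e_{1,m}(N).
\]
This proves the first formula. The second is the case $s=1$ of
\eqref{eq:shift}, namely $q^{-M}X_M(2)=-q^{-2}X_M(4)-X_M(2)$.

(b) By \eqref{eq:eigen},
\[
 (L_1\bo)(N)=\sum_{m}\frac{(-1)^mq^{\binom m2}}{(q)_{N-m}(q)_{N+m+1}}.
\]
This equals $1$ at $N=0$. By \eqref{eq:binomial} it is a multiple of
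$(q^{-N-1};q)_{2N+1}$, so it vanishes for $N\geq1$. Again by
\eqref{eq:binomial}, the sequence
$\gamma(n):=(-1)^nq^{\binom n2-n^2-n}/(q)_n$ satisfies
$(L_c\gamma)(N)=(q^{c-1};q)_N/(q)_N$. Thus $L_1\gamma=L_1\bo$ and
$L_2\gamma=1$. As $L_1$ is triangular with nonzero diagonal,
$\bo=\gamma$.
\end{proof}

\section{The theta components and their completion}\label{sec:theta}

\subsection{The cone and its boundary}

The summand in \eqref{eq:f} is zero unless $|v|\leq|u|$, and then
$2ru^2-\frac32v^2\geq\frac{4r-3}4(u^2+v^2)$. This proves the convergence
and holomorphy asserted in Theorem~\ref{thm:even}. Define
\[
 S_\ell:=\sum_{n\geq1}q^{2rn^2}(q^{-\ell n}-q^{\ell n})\sum_{m=-n}^{n-1}w_m.
\]
Since $w_{n-1}=-(-1)^nq^{1-(3n^2-n)/2}$, equation \eqref{eq:jtp} gives
\begin{equation}\label{eq:line}
 -\sum_{n\in\Z}w_{n-1}q^{2rn^2-\ell n}=qJ_{2r-1-\ell,\,4r-3}
 \qquad(\ell\in\Z).
\end{equation}

\begin{lemma}\label{lem:cone}
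For $1\leq\ell\leq2r-1$, we have
$\widehat f_\ell=C_\ell\,q^{\ell-2r}S_\ell+\Theta_\ell$.
\end{lemma}

\begin{proof}
Let $\delta:=\ell/(4r)\in(0,\frac12)$. The summand in \eqref{eq:f} is odd
in $u$, so we may sum over $u\in\Z-\delta$ at the cost of a factor
$(-1)^\ell$. With $u=n-\delta$ and $v=m+\frac56$, the function
$\widehat f_\ell$ is $(-1)^\ell\zeta_{12}^{-5}q^{\ell^2/(8r)-25/24}$ times
\[
 \sum_{n,m\in\Z}
 \bigl(\sgn(n-m-\tfrac56-\delta)+\sgn(n+m+\tfrac56-\delta)\bigr)
 w_mq^{2rn^2-\ell n}.
\]
Compare the kernel with $\sgn(n-m-\frac12)+\sgn(n+m+\frac12)$. The latter
equals $2\sgn(n)$ for $-|n|\leq m<|n|$ and is zero otherwise, so it
contributes $2S_\ell$. The two kernels agree off the line $m=n-1$. On that
line the first minus the second is
$\sgn(\frac16-\delta)-1=-\bigl(1+\sgn(3\ell-2r)\bigr)$, and
\eqref{eq:line} gives the term $\Theta_\ell$.
\end{proof}

\subsection{The multiple sums}

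The weights $w_m$ and $w_{m-1}$ satisfy the hypothesis of
Lemma~\ref{lem:abel} for both $p=q$ and $p=q^2$.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $p=q^2$. Euler's identity gives
\begin{equation}\label{eq:n1}
 \sum_{n_1\geq0}\frac{q^{n_1^2+2n_1N+2n_1}}{(p)_{n_1}}=(-q^{2N+3};q^2)_\infty
\end{equation}
and
\[
 \sum_{n_1\geq0}\frac{q^{n_1^2+2n_1N}(1-q^{2n_1+2N+1})}{(p)_{n_1}}
 =(-q^{2N+1};q^2)_\infty-q^{2N+1}(-q^{2N+3};q^2)_\infty
 =(-q^{2N+3};q^2)_\infty.
\]
Because $(-q;q^2)_\infty=(p)_\infty/J_{1,4}$, this common value satisfies
\begin{equation}\label{eq:seedvalue}
 \frac{(-1)^Nq^{N^2}}{(q^4;q^4)_N}(-q^{2N+3};q^2)_\infty
 =\frac{(p)_\infty}{J_{1,4}}\be(N).
\end{equation}
Take $N=n_r=N_{r-1}$, and note that $n_{a+1}=N_a-N_{a+1}$ for $a\leq r-2$.
The multiple sums in \eqref{eq:even} and \eqref{eq:product} become
$\Lambda_{r-1,j}(\be)/J_{1,4}$ and
$\Lambda_{r-1,j}(q^{-2N}\be)/J_{1,4}$. Lemmas~\ref{lem:abel}
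and~\ref{lem:seeds}(a) give
\[
 \Lambda_{r-1,j}(\be)=q^{2j-2r}S_{2j},
\]
and \eqref{eq:even} follows from Lemma~\ref{lem:cone}. For the second
sequence, the inner sum in Lemma~\ref{lem:abel} telescopes:
\begin{align*}
 \Lambda_{r-1,j}(q^{-2N}\be)
 &=q^{2j-2r+1}\sum_{n\geq1}q^{2rn^2}(q^{-2jn}-q^{2jn})(w_{-n-1}-w_{n-1})\\
 &=-q^{2j-2r+1}\sum_{n\in\Z}w_{n-1}q^{2rn^2}(q^{-2jn}-q^{2jn})\\
 &=q^{2j-2r+2}\bigl(J_{2r-2j-1,\,4r-3}-J_{2r+2j-1,\,4r-3}\bigr),
\end{align*}
by \eqref{eq:line}. Since $J_{a,m}=J_{m-a,m}$, this is \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Let $p=q$. The factor multiplying $C_\ell$ in the theorem is
$\Lambda_{2r-2,\ell}(1)$. By Lemmas~\ref{lem:seeds}(b)
and~\ref{lem:abel},
\[
 \Lambda_{2r-2,\ell}(1)=\Lambda_{2r-2,\ell}(L_2\bo)
 =\Lambda_{2r-1,\ell}(\bo)=q^{\ell-2r}S_\ell.
\]
Now apply Lemma~\ref{lem:cone}.
\end{proof}

\subsection{The transformation laws}

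Let $\langle(u,v),(u',v')\rangle:=4ruu'-3vv'$, and set
\[
 \Phi_\tau(u,v):=\bigl(E(t_-\sqrt y)+E(t_+\sqrt y)\bigr)q^{2ru^2-3v^2/2},
 \qquad t_\pm:=\sqrt{\tfrac{24r}{4r-3}}\,(u\pm v).
\]
This is Zwegers' kernel for the vectors $(3,4r)$ and $(-3,4r)$, which have
negative norms and negative inner product. His transformation formula
\cite[Corollary~2.9(5)]{Zwegers} states that, for real vectors $a$ and $b$,
\begin{equation}\label{eq:zwegers}
 \sum_{\nu\in a+\Z^2}\Phi_{-1/\tau}(\nu)e^{2\pi i\langle\nu,b\rangle}
 =\frac\tau{\sqrt{12r}}\sum_{\nu\in b+(\frac1{4r}\Z\times\frac13\Z)}
   \Phi_\tau(\nu)e^{2\pi i\langle a,b-\nu\rangle}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
For real $t$ we have
$E(t\sqrt y)-\sgn t=O(e^{-\pi t^2\operatorname{Re}y})$, locally uniformly
in the complex half-plane $\operatorname{Re}y>0$. The forms
\[
 t_\pm^2+4ru^2-3v^2=\frac{(4ru\pm3v)^2+12r(u\pm v)^2}{4r-3}
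\]
are positive definite. Hence the series for $H_\ell-\widehat f_\ell$
converges normally when $\tau$ and $y$ are independent complex variables
near $(\tau_0,\operatorname{Im}\tau_0)$, for any $\tau_0\in\Hh$. So
$H_\ell$ is real analytic. The law for $\tau+1$ holds because every
exponent $2ru^2-\frac32v^2$ in \eqref{eq:f} lies in
$\ell^2/(8r)-1/24+\Z$.

For $k\in\Z$, let $Z_k(\tau)$ be the sum of $\Phi_\tau(u,v)e^{-\pi iv}$
over $u\in\Z+k/(4r)$ and $v\in\Z-\frac16$. As $\Phi_\tau$ is odd in $u$,
we have $Z_{-k}=-Z_k$, $Z_{k+4r}=Z_k$, and $H_\ell=(-1)^{\ell+1}Z_\ell$.
With $a=(\frac\ell{4r},-\frac16)$ and $b=(0,\frac16)$, formula
\eqref{eq:zwegers} becomes
\[
 Z_\ell(-1/\tau)=\frac{\tau\zeta_{12}}{\sqrt{12r}}
 \sum_{u\in\frac1{4r}\Z}\ \sum_{v\in\frac16+\frac13\Z}
 \Phi_\tau(u,v)e^{-2\pi i\ell u}e^{-\pi iv}.
\]
Since $\Phi_\tau$ is even in $v$, we may replace $e^{-\pi iv}$ by
$\cos\pi v$. The class $\Z+\frac12$ then drops out, and the classes
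$\Z\pm\frac16$ contribute equally. On $\Z-\frac16$ we have
$2\zeta_{12}\cos\pi v=\sqrt3\,e^{-\pi iv}$. Therefore
\[
 Z_\ell(-1/\tau)=\frac\tau{2\sqrt r}\sum_{k\bmod4r}e^{-\pi i\ell k/(2r)}Z_k(\tau)
 =-\frac{i\tau}{\sqrt r}\sum_{k=1}^{2r-1}
   \sin\Bigl(\frac{\pi\ell k}{2r}\Bigr)Z_k(\tau).\qedhere
\]
\end{proof}

\section{Representations of the product components}\label{sec:products}

In this section $p=q^2$, and $F\doteq G$ means that $F=\pm q^cG$ for some
$c\in\Q$. Such factors can be absorbed into the coefficients and the
constant terms of Nahm sums.

\subsection{Theta series with an arbitrary linear term}

Let $\ve$ and $\chi$ be as in Lemma~\ref{lem:pascal}. That lemma holds for
every nonzero value of $q^{1/8}$. We may therefore invert $q$ while keeping
the values of $\chi$ fixed, as in the duality of \cite{Andrews}. Put
$X_M^+:=X_M$ and
\[
 X_M^-(s):=q^{M^2/2}\,X_M(s)\big|_{q\to1/q}
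 =\sum_{k=0}^M\qb Mk\chi(t+s)q^{t^2/2-(t+s)^2/8},\qquad t=2k-M.
\]
Lemma~\ref{lem:pascal} gives
\begin{equation}\label{eq:minus}
\begin{gathered}
 X_0^-(2)=q^{-1/2}\chi(2),\qquad X_1^-(2)=-\ve q^{-5/8}(1-\ve q)\chi(1),\\
 X_{M+2}^-(2)=(1-\ve q^{M+2})X_M^-(2).
\end{gathered}
\end{equation}
The upper sign will belong to $B$ and $B^\vee$, and the lower sign to $A$
and $A^\vee$. Let $(\kappa,K):=(r-1,4r-3)$ for the upper sign and
$(\kappa,K):=(r,4r-1)$ for the lower, so that $K=4\kappa\pm1$. For
$\lambda\in\Z$ and a sequence $F=(F_M)_{M\geq0}$, define
\[
 \vartheta(\lambda):=\frac1{(p)_\infty}\sum_{t\in\Z}\chi(t)q^{Kt^2/8-\lambda t},
 \qquad
 \Gamma(F):=\sum_{n_2,\ldots,n_{r-1},M\geq0}
 \frac{p^{\sum_{a=1}^{r-1}(n_{a+1}+\cdots+n_{r-1}+M/2)^2}}
      {(p)_{n_2}\cdots(p)_{n_{r-1}}(p)_M}F_M.
\]

\begin{lemma}\label{lem:span}
For every $\lambda\in\Z$, the series $\vartheta(\lambda)$ is a finite
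$\Z$-linear combination of the series
$q^c\,\Gamma\bigl(q^{\nu M}X_M^\pm(2)\bigr)$ with $c\in\Q$ and $\nu\in\Z$.
\end{lemma}

\begin{proof}
Suppose that $F_M=\sum_k\qb Mk\phi(2k-M)$ with $\phi$ bounded. For
$M=2N+c$ with $c\in\{0,1\}$, we have
\[
 F_M/(p)_M=\sum_{m\in\Z}\phi(2m+c)p^{-m(m+c)}e_{c,m}(N).
\]
By \eqref{eq:nested}, the terms of $\Gamma(F)$ with $M\equiv c\pmod2$ add
up to $p^{(r-1)c^2/4}(p)_\infty$ times the limit of $L_c^{r-1}$ applied to
this sequence. Using \eqref{eq:eigen} and adding the two parities, we find
\[
 \Gamma(F)=\frac1{(p)_\infty}\sum_{t\in\Z}q^{(r-1)t^2/2}\phi(t).
\]
In particular,
\[
 \Gamma\bigl(X_M^\pm(s)\bigr)
 =\frac1{(p)_\infty}\sum_{t\in\Z}\chi(t)q^{\kappa(t-s)^2/2\pm t^2/8}
 \doteq\vartheta(\kappa s).
\]
The substitution $t\mapsto t+4$ shows that
$\vartheta(\lambda+K)\doteq\vartheta(\lambda)$. As $2\kappa$ is prime to
$K$, it follows that $\vartheta(\lambda)\doteq\Gamma(X_M^\pm(s))$ for some
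even $s\geq0$.

Starting from $X_M(0)=0$ and $X_M(-2)=-X_M(2)$, relation \eqref{eq:shift}
determines $X_M(4),X_M(6),\ldots$ in turn, and each step divides only by a
monomial in $q$ and $q^M$. Thus for even $s\geq0$ there is a Laurent
polynomial $R_s$ with integer coefficients, depending only on $s$ and
$\ve$, such that
\[
 X_M^\pm(s)=R_s(q^{\pm1},q^{\pm M})\,X_M^\pm(2)\qquad(M\geq0).
\]
Expanding $R_s$ into monomials proves the lemma.
\end{proof}

\subsection{The four families}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We apply Lemma~\ref{lem:span} to two choices of $\chi$.

\emph{The matrices $A$ and $B$.} Take $\ve=-1$ and
\[
 \chi(1)=\chi(3)=(-q^2;q^2)_\infty=\frac{(p)_\infty}{J_{2,4}},\qquad
 \chi(2)=q^{-1/8}(-q;q^2)_\infty=q^{-1/8}\frac{(p)_\infty}{J_{1,4}}.
\]
The sequence $G_M:=(-q;q)_M(-q^{M+1};q^2)_\infty$ satisfies
$G_{M+2}=(1+q^{M+2})G_M$. Comparing recurrences and initial values with
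Lemma~\ref{lem:pascal} and \eqref{eq:minus} gives
\[
 X_M^+(2)=q^{M^2/4-M/2+3/8}G_M,\qquad X_M^-(2)=q^{-5/8}G_M.
\]
By Euler's identity,
\[
 \frac{G_M}{(p)_M}=\sum_{n_1\geq0}\frac{q^{n_1^2+n_1M}}{(q^2;q^2)_{n_1}(q;q)_M}.
\]
In view of \eqref{eq:forms} with $n_r=M$, the series
$\Gamma(q^{\nu M}X_M^\pm(2))$ is therefore an unsigned Nahm sum of index
$\mathbf d$, with matrix $B$ for the upper sign and $A$ for the lower.

To evaluate $\vartheta$, note that $\chi$ vanishes on $4\Z$, while
$\chi(2-4m)=(-1)^m\chi(2)$ and $\chi(1-2m)=(-1)^{m+\binom m2}\chi(1)$.
Since $K$ is odd, \eqref{eq:jtp} yields
\[
 \vartheta(\lambda)=q^{K/8-\lambda}
 \biggl(q^{(3K-1)/8-\lambda}\frac{J_{4\lambda,4K}}{J_{1,4}}
   +\frac{\widetilde J_{2\lambda,K}}{J_{2,4}}\biggr).
\]
For $K=4r-1$ this gives $\vartheta(2r-j)\doteq g_j$, because
$\widetilde J_{4r-2j,K}=\widetilde J_{2j-1,K}$. For $K=4r-3$ it gives
$\vartheta(2r-j-1)\doteq h_j$. Lemma~\ref{lem:span} now settles both
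families.

\emph{The matrices $A^\vee$ and $B^\vee$.} Take $\ve=1$ and
$\chi(t)=q^{-1/8}\sin(\pi t/2)$. Then $X_M^\pm(2)=0$ for even $M$. For
$M=2n_r+1$, equations \eqref{eq:closed} and \eqref{eq:minus} give
\[
 X_M^+(2)=(p)_M\,\be(n_r),\qquad
 X_M^-(2)=-q^{-3/4}(-1)^{n_r}q^{-n_r^2}X_M^+(2).
\]
By \eqref{eq:n1} and \eqref{eq:seedvalue}, with $N_a=n_{a+1}+\cdots+n_r$,
\begin{equation}\label{eq:dual}
 \frac{(p)_\infty}{J_{1,4}}\Gamma\bigl(q^{\nu M}X_M^+(2)\bigr)
 \doteq\sum_{\mathbf n\in\N^r}
 \frac{(-1)^{n_r}q^{(n_1+n_r)^2+2\sum_{a=1}^{r-1}(N_a^2+N_a)+2n_1+2\nu n_r}}
      {(q^2;q^2)_{n_1}\cdots(q^2;q^2)_{n_{r-1}}(q^4;q^4)_{n_r}}.
\end{equation}
For $X^-$, the summand has the extra factor $(-1)^{n_r}q^{-n_r^2}$. Now
$B^\vee D^\vee=2D^{-1}(BD)D^{-1}$, and similarly for $A$. Evaluating
\eqref{eq:forms} at $(n_1,\ldots,n_{r-1},2n_r)$ therefore gives
\[
 \mathbf n^TB^\vee D^\vee\mathbf n=(n_1+n_r)^2+2\sum_{a=1}^{r-1}N_a^2,\qquad
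 \mathbf n^TA^\vee D^\vee\mathbf n=\mathbf n^TB^\vee D^\vee\mathbf n-n_r^2.
\]
So \eqref{eq:dual} and its analogue for $X^-$ are signed Nahm sums of
index $\mathbf d^\vee$ and nome $q^2$, with matrices $B^\vee$ and $A^\vee$.

On the other side, \eqref{eq:jtp} with $t=1-2m$ gives
$(p)_\infty\vartheta(\lambda)\doteq J_{2\lambda,K}$. For any $a\in\Z$, one
of $a$ and $K-a$ is even. By Lemma~\ref{lem:span}, every quotient
$J_{a,K}/J_{1,4}$ is thus a finite combination of these sums, multiplied
by rational powers of $q$.

Finally, replace $\tau$ by $\tau+\frac12$ in such a combination. The
prefactors change by constants, and the denominators in \eqref{eq:dual}
are unchanged. Each summand is multiplied by $(-1)^{n_1+n_r}$ for $B^\vee$
and by $(-1)^{n_1}$ for $A^\vee$. Hence
$\widetilde J_{a,K}/\widetilde J_{1,4}$ is also a finite combination of
signed sums with the same matrix, index vector and nome. The cases $K=4r-1$
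and $K=4r-3$ give $g_j^\vee(2\tau)$ and $h_j^\vee(2\tau)$.
\end{proof}

\end{document}
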